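# A short proof of the Prodi–Serrin criterion via one directional derivative of the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Le and Qian proved that a Leray–Hopf solution of the three-dimensional Navier–Stokes equations is regular if $\partial_3u\in L^{p,1}_tL^q_x$, where $2/p+3/q=2$ and $3/2<q<\infty$. We give a short, direct proof for the whole range of exponents. It consists of two a priori estimates for smooth solutions. The first bounds the kinetic energy on horizontal planes, using the one-dimensional heat equation. The second is a linear Gronwall inequality for $(\nabla u_1,\nabla u_2,u_3^2)$ in $L^2$. Neither partial regularity theory nor a compactness argument is used.

## 1. Introduction

We consider the Cauchy problem in $\mathbb R^3$
$$
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .
$$
The Lorentz space $L^{p,1}(0,T)$ consists of the functions $b$ with $\int_0^T\tau^{1/p-1}b^*(\tau)\,d\tau<\infty$, where $b^*$ is the decreasing rearrangement of $|b|$. For $T<\infty$ and $m>p$ one has $L^m\subset L^{p,1}\subset L^p$.

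**Theorem** (Chen–Le–Qian [4, Theorem 1.1]). *Let $u$ be a Leray–Hopf solution with divergence-free datum $u_0\in L^2(\mathbb R^3)\cap L^3(\mathbb R^3)$, and let $0<T<\infty$. Assume one of the following:*

*(a) $\partial_3u\in L^{p,1}(0,T;L^q(\mathbb R^3))$, where $\frac2p+\frac3q=2$ and $\frac32<q<\infty$;*

*(b) $\partial_3u\in L^{p_0}(0,T;L^\infty(\mathbb R^3))$ for some $p_0>1$.*

*Then $u$ is smooth in $\mathbb R^3\times(0,T]$.*

In [4, Theorem 1.1], alternative (b) is stated with the smaller space $L^{p_0,1}$.

### Previous results

With $L^p$ in place of $L^{p,1}$, criterion (a) was proved by Kukavica and Ziane [7] for $9/4\le q\le3$. After extensions by Cao [1] and others, Chen, Fang and Zhang [3] reached $3/2<q\le6$ by energy estimates in three separate ranges of $q$.

For $q>6$, the only proof I know is that of [4]. It follows the method of Chae and Wolf [2] and of Wang, Wu and Zhang [12], and has these steps:

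- The local energy inequality is decomposed over dyadic parabolic slabs.
- The pressure is split into a harmonic part and a double dyadic sum, and vertical averages of $u_3$ are subtracted.
- The scales are summed by an atomic decomposition of $L^{p,1}$.
- An iteration over radii gives a scale-invariant local bound [4, Theorem 1.3].
- Regularity is deduced from that bound by a compactness argument, for which [4] refers to [2].

### What is new

The contribution of this paper is a proof that needs none of these steps. In particular, the intermediate local bound of [4] is neither used nor reproved. We work with the scale-invariant quantity
$$
M(t)=\sup_{z\in\mathbb R}\int_{\mathbb R^2}|u(x_h,z,t)|^2\,dx_h,\qquad x_h=(x_1,x_2).
$$

1. **For $q\ge2$, Duhamel's formula bounds $M$** (Section 3). Wang, Wu and Zhang [12, §2] gave such an argument, under a hypothesis on $u_3$, for a toy model without pressure. They remarked that the nonlocal pressure seems to make it difficult to apply to the true equations. We handle the pressure by one fixed-time inequality with a Gaussian weight (Lemma 1).

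2. **A bound on $M$ gives regularity by Gronwall's lemma** (Sections 4 and 5). We use the functional $\|\nabla(u_1,u_2)\|_2^2+\|u_3\|_4^4$. It appears in [3] for $q<2$, and functionals of this type go back to [7]. The new observation is that, once $M$ is bounded, a two-dimensional interpolation inequality closes its estimate for every finite $q$. This replaces the compactness argument by the explicit bound (12).

For $q<2$ the bound on $M$ is unnecessary. There the same energy inequality closes in a few lines, which also shortens the proof of that case in [3].

## 2. Standard tools and notation

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, $r'$ for the conjugate exponent, and $H^\infty=\bigcap_kH^k$. Unmarked integrals are over $\mathbb R^3$. We use the following classical facts.

**Local theory** ([6, 8]; see also [5, Appendix] and [10]). For divergence-free $u_0\in L^2\cap L^3$ there is $T_*\in(0,\infty]$ such that every Leray–Hopf solution with datum $u_0$ agrees on $(0,T_*)$ with one solution $u\in C^\infty((0,T_*);H^\infty)$. Its pressure is
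$$
P=\sum_{i,j}R_iR_j(u_iu_j), \tag{1}
$$
where the $R_i$ are the Riesz transforms. If $T_*<\infty$, then $\|u(t)\|_4\to\infty$ as $t\uparrow T_*$.

**Calderón–Zygmund theorem.** The symmetric operators $R_iR_j$ are bounded on $L^r$ for $1<r<\infty$. Away from the support of $f$, the function $R_iR_jf$ is the convolution of $f$ with a kernel bounded by $C|x|^{-3}$.

**Gagliardo–Nirenberg inequalities** [9]. For $f\in H^\infty$,
$$
\|f\|_d\le C\|f\|_2^{1-\eta}\|\nabla f\|_2^{\eta},\qquad \eta=\tfrac32-\tfrac3d,\quad 2\le d\le6, \tag{2}
$$
$$
\|f\|_{L^{2r}(\mathbb R^2)}^2\le C\|f\|_{L^2(\mathbb R^2)}\|\nabla f\|_{L^r(\mathbb R^2)},\qquad 2\le r<\infty, \tag{3}
$$
$$
\|\nabla f\|_c^2\le C\|f\|_a\|\nabla^2f\|_2,\qquad \tfrac2c=\tfrac1a+\tfrac12,\quad 2\le a<\infty. \tag{4}
$$

**Anisotropic Sobolev inequality** (Troisi [11]). For $f\in H^\infty$, $1<c_i<\infty$ and $2\le a<\infty$,
$$
\|f\|_a^3\le C\prod_{i=1}^3\|\partial_if\|_{c_i},\qquad \tfrac3a=\tfrac1{c_1}+\tfrac1{c_2}+\tfrac1{c_3}-1. \tag{5}
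$$
No compact support is needed here. Indeed, the numbers $\gamma_i=1+a/c_i'$ sum to $2a$, and $|f|^{\gamma_i}\le\gamma_i\int_{\mathbb R}|f|^{\gamma_i-1}|\partial_if|\,dx_i$. The Loomis–Whitney and Hölder inequalities then give (5). We use (4) and (5) only for $q<2$.

**Notation.** Let $p,q$ be as in (a), and set
$$
b(t)=\|\partial_3u(t)\|_q,\qquad s=\frac{2q}{q-1}\in(2,6),\qquad\text{so that}\quad \frac1q+\frac2s=1 .
$$
Since $\frac32-\frac3s=\frac3{2q}=1-\frac1p$, inequality (2) gives
$$
\|f\|_s^2\le C\big(\|f\|_2^2\big)^{1/p}\big(\|\nabla f\|_2^2\big)^{1-1/p}. \tag{6}
$$
Constants $C$ do not depend on $u$ or on time. All computations with $u$ take place on $(0,T_*)$, where $u(t),P(t)\in H^\infty$. This justifies every integration by parts below.

## 3. The energy on horizontal planes

Singular integrals are not bounded on $L^r$ with a Gaussian weight. However, the error is controlled by any mixed norm with a smaller horizontal exponent. Write
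$$
\|f\|_{m,a}=\big\|\,\|f(\cdot,z)\|_{L^a(\mathbb R^2)}\big\|_{L^m(\mathbb R,dz)} .
$$

**Lemma 1.** *Let $\mathcal R=R_iR_j$ and $w=e^{-\kappa x_3^2}$ with $\kappa>0$. Let $1\le a<r<\infty$ and $1\le m\le\infty$. Then, for $f\in L^r(\mathbb R^3)$,*
$$
\|w\,\mathcal Rf\|_r\le C\big(\|wf\|_r+\|f\|_{m,a}\big),\qquad C=C(\kappa,a,r,m).
$$

*Proof.* For $n\ge1$ let $S_n=\{x:x_3^2<n\}$, and write $f=f\mathbf 1_{S_{n+1}}+g$. The distance from $S_n$ to the support of $g$ is at least $\delta=\sqrt{n+1}-\sqrt n$, and $\frac1{3\sqrt n}\le\delta<1$.

Put $\gamma=\frac1a-\frac1r\in(0,1)$. On the plane $x_3=\zeta$, the function $|x|^{-3}$ has $L^{1/(1-\gamma)}(\mathbb R^2)$ norm $C|\zeta|^{-1-2\gamma}$. Apply Young's convolution inequality horizontally and Hölder's inequality vertically. For $z^2<n$ this gives
$$
\|\mathcal Rg(\cdot,z)\|_{L^r(\mathbb R^2)}
\le C\int_{|y-z|\ge\delta}\frac{\|f(\cdot,y)\|_{L^a(\mathbb R^2)}}{|y-z|^{1+2\gamma}}\,dy
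\le C\delta^{-2\gamma-1/m}\|f\|_{m,a}\le Cn^{3/2}\|f\|_{m,a}.
$$
The slab $S_n$ has thickness $2\sqrt n$. Applying the Calderón–Zygmund theorem to $f\mathbf 1_{S_{n+1}}$, we obtain
$$
\int_{S_n}|\mathcal Rf|^r\le C\int_{S_{n+1}}|f|^r+Cn^{2r}\|f\|_{m,a}^r .
$$
Multiply by $e^{-\kappa rn}$ and sum over $n\ge1$. Both $\sum_ne^{-\kappa rn}\mathbf 1_{S_n}$ and $\sum_ne^{-\kappa rn}\mathbf 1_{S_{n+1}}$ are comparable to $w^r$, and $\sum_nn^{2r}e^{-\kappa rn}<\infty$. The lemma follows. ∎

Let $K_\tau(z)=(4\pi\tau)^{-1/2}e^{-z^2/(4\tau)}$ be the one-dimensional heat kernel, and set
$$
N=\partial_3\big((|u|^2+2P)\,u_3\big).
$$
The next lemma concerns a fixed time and does not use the equation.

**Lemma 2.** *Let $2\le q<\infty$, let $u\in H^\infty$, and let $P$ be given by (1). For all $\tau>0$ and $z\in\mathbb R$,*
$$
\int K_\tau(x_3-z)\,|N|\,dx\le\int K_\tau(x_3-z)\,|\nabla u|^2\,dx+C\big(b^p+\tau^{1/p-1}b\big)M .
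$$

*Proof.* The field $\tilde u(x)=\sqrt\tau\,u(\sqrt\tau\,x+ze_3)$ has $\tilde M=M$ and $\tilde b=\tau^{1/p}b$. Its two integrals, taken against $K_1(x_3)$, are $\tau$ times those above. So we may assume $\tau=1$ and $z=0$. Put $w=K_1(x_3)^{1/2}$ and $D=\int w^2|\nabla u|^2$.

We have $\|u_iu_j\|_{\infty,1}\le M$. Lemma 1, with the weight $w^2$ and $r=s/2>1$, gives
$$
\|w^2P\|_{s/2}\le C\big(\|wu\|_s^2+M\big).
$$

Next, $\partial_3P=2\sum_{i,j}R_iR_j(u_i\partial_3u_j)$. Define $a$ by $\frac1a=\frac1q+\frac12$. Then $a\ge1$ because $q\ge2$. Also $a<s'$, because $\frac1{s'}=\frac1q+\frac1s$ and $s>2$. Hölder's inequality gives
$$
\|wu_i\partial_3u_j\|_{s'}\le b\|wu\|_s,\qquad \|u_i\partial_3u_j\|_{q,a}\le bM^{1/2}.
$$
Hence Lemma 1, with the weight $w$ and $r=s'$, gives
$$
\|w\,\partial_3P\|_{s'}\le Cb\big(\|wu\|_s+M^{1/2}\big).
$$

Since $|N|\le3|\partial_3u||u|^2+2|\partial_3u||P|+2|u||\partial_3P|$, it follows that
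$$
\int w^2|N|\le3b\|wu\|_s^2+2b\|w^2P\|_{s/2}+2\|wu\|_s\|w\,\partial_3P\|_{s'}\le Cb\big(\|wu\|_s^2+M\big).
$$
Finally, $\|wu\|_2^2\le M$ and $\|\nabla(wu)\|_2^2\le2D+CM$. By (6) and Young's inequality,
$$
\int w^2|N|\le C(b^pM)^{1/p}D^{1-1/p}+CbM\le D+C(b^p+b)M. \qquad ∎
$$

**Proposition 3.** *Assume (a) with $q\ge2$, and suppose that $T_*\le T$. Then there is $t_0\in(0,T_*)$ such that $M(t)\le2M(t_0)<\infty$ for $t_0\le t<T_*$.*

*Proof.* Since $M\le2\|u\|_2\|\partial_3u\|_2$, the function $M$ is locally bounded on $(0,T_*)$. Let $F(z,t)=\int_{\mathbb R^2}|u(x_h,z,t)|^2dx_h$. Integrating the identity
$$
(\partial_t-\Delta)|u|^2=-2|\nabla u|^2-\operatorname{div}\big((|u|^2+2P)u\big)
$$
over a horizontal plane gives
$$
(\partial_t-\partial_z^2)F=-\int_{\mathbb R^2}\big(2|\nabla u|^2+N\big)\,dx_h .
$$
By Duhamel's formula, for $0<t_0<t<T_*$,
$$
F(z,t)=\big(K_{t-t_0}*F(\cdot,t_0)\big)(z)-\int_{t_0}^t\!\int K_{t-\sigma}(x_3-z)\big(2|\nabla u|^2+N\big)(x,\sigma)\,dx\,d\sigma .
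$$
Apply Lemma 2 and take the supremum over $z$:
$$
M(t)\le M(t_0)+C\int_{t_0}^t\Big(b(\sigma)^p+(t-\sigma)^{1/p-1}b(\sigma)\Big)M(\sigma)\,d\sigma . \tag{7}
$$
By the Hardy–Littlewood rearrangement inequality, (7) implies $M(t)\le M(t_0)+\varepsilon(t_0)\sup_{[t_0,t]}M$, where
$$
\varepsilon(t_0)=C\int_{t_0}^{T_*}b^p\,d\sigma+C\int_0^{T_*-t_0}\tau^{1/p-1}b^*(\tau)\,d\tau .
$$
Since $b\in L^{p,1}\subset L^p$, we have $\varepsilon(t_0)\to0$ as $t_0\uparrow T_*$. Choose $t_0$ with $\varepsilon(t_0)\le\frac12$. Then $\sup_{[t_0,t]}M\le2M(t_0)$ for every $t\in[t_0,T_*)$. ∎

## 4. An energy inequality

Let $v=(u_1,u_2)$, $\nabla_h=(\partial_1,\partial_2)$ and
$$
W=(\nabla v,\;u_3^2),\qquad\text{so that}\qquad \|W\|_2^2=\|\nabla v\|_2^2+\|u_3\|_4^4 .
$$
Here $\nabla$ is the full three-dimensional gradient.

**Lemma 4.** *Let $\frac32<q<\infty$, and let $1<r,d<\infty$ satisfy $\frac1q+\frac1r+\frac1d=1$. At each time in $(0,T_*)$ at which $b$ is finite,*
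$$
\frac{d}{dt}\|W\|_2^2+\|\nabla W\|_2^2\le Cb\,\|W\|_s^2+Cb\,\|v\|_{2r}^2\|W\|_d . \tag{8}
$$

*Proof.* Since $\partial_3u_3=-\operatorname{div}_hv$, we have $|\partial_3u|\le2|\nabla v|$ and $|\nabla\partial_3u|\le2|\nabla^2v|$.

*The horizontal components.* Testing the equation for $v$ with $-\Delta v$ gives
$$
\frac12\frac d{dt}\|\nabla v\|_2^2+\|\nabla^2v\|_2^2=\int(v\cdot\nabla_h)v\cdot\Delta v+\int u_3\,\partial_3v\cdot\Delta v+\int\nabla_hP\cdot\Delta v=:I_1+I_2+I_3 .
$$
Let $B=(\partial_jv_i)_{i,j\le2}$, so that $\operatorname{tr}B=-\partial_3u_3$. Integration by parts gives
$$
I_1=-\sum_{k=1}^3\int(B\,\partial_kv)\cdot\partial_kv+\frac12\int(\operatorname{tr}B)|\nabla v|^2 .
$$
The term $k=3$ contains $\partial_3v$. For $k=1,2$ we have $\partial_kv=Be_k$, and the Cayley–Hamilton identity $B^2=(\operatorname{tr}B)B-(\det B)I$ gives
$$
\sum_{k=1}^2B^2e_k\cdot Be_k=(\operatorname{tr}B)\big(|B|^2-\det B\big).
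$$
Thus $|I_1|\le C\int|\partial_3u||\nabla v|^2$.

For $I_3$, use
$$
-\Delta P=\sum_{i,j}\partial_iu_j\,\partial_ju_i=\operatorname{tr}(B^2)+(\partial_3u_3)^2+2\,\partial_3v\cdot\nabla_hu_3 .
$$
Integration by parts gives
$$
I_3=\int\Delta P\,\partial_3u_3=-\int\partial_3u_3\big(\operatorname{tr}(B^2)+(\partial_3u_3)^2\big)+2\int u_3\operatorname{div}_h(\partial_3u_3\,\partial_3v).
$$
Altogether,
$$
|I_1|+|I_2|+|I_3|\le C\int|\partial_3u||\nabla v|^2+C\int|u_3||\partial_3u||\nabla^2v| .
$$
The last term is at most $\frac12\|\nabla^2v\|_2^2+C\int u_3^2|\partial_3u|^2$, and $u_3^2|\partial_3u|^2\le2|\partial_3u||W|^2$. Therefore
$$
\frac d{dt}\|\nabla v\|_2^2+\|\nabla^2v\|_2^2\le C\int|\partial_3u||W|^2\le Cb\|W\|_s^2 . \tag{9}
$$

*The vertical component.* Test the equation for $u_3$ with $4u_3^3$, and put $g=u_3^2\,\partial_3u_3$. By (1),
$$
\frac d{dt}\|u_3^2\|_2^2+3\|\nabla(u_3^2)\|_2^2=12\int Pg=12\sum_{i,j}\int u_iu_j\,R_iR_jg .
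$$
Since $|u_iu_j|\le u_3^2+|v|^2$, the Hölder and Calderón–Zygmund inequalities bound the right side by
$$
C\|u_3^2\|_s\|g\|_{s'}+C\|v\|_{2r}^2\|g\|_{r'}\le Cb\|W\|_s^2+Cb\|v\|_{2r}^2\|W\|_d .
$$
Adding (9) proves (8). ∎

## 5. Proof of the Theorem

**Reduction of (b) to (a).** A Leray–Hopf solution has $\partial_3u\in L^2_tL^2_x$. For $2<q<\infty$ we have $\|\partial_3u\|_q\le\|\partial_3u\|_2^{2/q}\|\partial_3u\|_\infty^{1-2/q}$. So (b) gives
$$
\partial_3u\in L^m(0,T;L^q),\qquad \frac1m=\frac1q+\Big(1-\frac2q\Big)\frac1{p_0}.
$$
As $q\to\infty$, we have $\frac1m\to\frac1{p_0}<1$, whereas $\frac1p=1-\frac3{2q}\to1$. Hence $m>p$ for large $q$, and then (a) holds.

Now assume (a), and suppose for contradiction that $T_*\le T$. We claim that for some $t_0\in(0,T_*)$,
$$
\sup_{t_0\le t<T_*}\|W(t)\|_2<\infty. \tag{10}
$$
We shall use the following consequence of (6) and Young's inequality: for every $\Lambda\ge0$,
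$$
\Lambda b\|W\|_s^2\le\tfrac12\|\nabla W\|_2^2+C\Lambda^pb^p\|W\|_2^2 . \tag{11}
$$

**The case $2\le q<\infty$.** Take $t_0$ from Proposition 3. Apply (3) with $r=s$ to $v$ on each horizontal plane, raise to the power $s$, and integrate in $x_3$. This gives
$$
\|v\|_{2s}^2\le CM^{1/2}\|\nabla_hv\|_s\le CM(t_0)^{1/2}\|W\|_s\qquad\text{on }[t_0,T_*).
$$
With $r=d=s$, the right side of (8) is therefore at most $C(1+M(t_0))^{1/2}\,b\,\|W\|_s^2$. By (11) and Gronwall's lemma,
$$
\|W(t)\|_2^2\le\|W(t_0)\|_2^2\,\exp\Big(C\big(1+M(t_0)\big)^{p/2}\int_{t_0}^tb^p\,d\sigma\Big),\qquad t_0\le t<T_* . \tag{12}
$$
This proves (10).

**The case $\frac32<q<2$.** Here $p>4$. Take any $t_0\in(0,T_*)$, and set
$$
\frac1r=\frac1q-\frac12,\qquad \frac1d=\frac32-\frac2q,\qquad \frac2c=\frac1{2r}+\frac12 .
$$
Then $6<r<\infty$, $2<d<6$ and $\frac1q+\frac1r+\frac1d=1$. Moreover $\frac2c+\frac1q-1=\frac3{2r}$. Hence (5) and (4), both with $a=2r$, give
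$$
\|v\|_{2r}^3\le Cb\|\nabla v\|_c^2\le Cb\|v\|_{2r}\|\nabla^2v\|_2 ,
$$
so that $\|v\|_{2r}^2\le Cb\|\nabla W\|_2$. For this $d$, the exponent in (2) is $\eta=\frac6q-3=1-\frac4p$. So the last term of (8) is at most
$$
Cb^2\|W\|_2^{4/p}\|\nabla W\|_2^{2-4/p}\le\tfrac12\|\nabla W\|_2^2+Cb^p\|W\|_2^2 .
$$
Together with (11), this gives $\frac d{dt}\|W\|_2^2\le Cb^p\|W\|_2^2$ for almost every $t$. Gronwall's lemma proves (10).

**Conclusion.** By the definition of $W$, inequality (2) and the energy inequality,
$$
\|u_3\|_4^2\le\|W\|_2,\qquad \|v\|_4\le C\|u_0\|_2^{1/4}\|W\|_2^{3/4}.
$$
Thus (10) shows that $\|u(t)\|_4$ stays bounded as $t\uparrow T_*$, contrary to the local theory. Hence $T_*>T$, and $u$ is smooth in $\mathbb R^3\times(0,T]$. ∎

**Remark.** The Lorentz hypothesis is used only to make $\int_{t_0}^t(t-\sigma)^{1/p-1}b(\sigma)\,d\sigma$ small in (7). Everywhere else $b\in L^p$ suffices. The argument does not decide whether $L^{p,1}$ can be replaced by $L^p$ when $q>6$.

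## References

Section and theorem numbers for [4] and [12] refer to the arXiv versions.

[1] C. Cao, *Sufficient conditions for the regularity to the 3D Navier–Stokes equations*, Discrete Contin. Dyn. Syst. 26 (2010), 1141–1151.

[2] D. Chae and J. Wolf, *On the Serrin-type condition on one velocity component for the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 240 (2021); arXiv:1911.02699.

[3] H. Chen, D. Fang and T. Zhang, *Critical regularity criteria for Navier–Stokes equations in terms of one directional derivative of the velocity*, Math. Methods Appl. Sci. 44 (2021); arXiv:2007.10888.

[4] H. Chen, W. Le and C. Qian, *Prodi–Serrin condition for 3D Navier–Stokes equations via one directional derivative of velocity*, J. Differential Equations 298 (2021); arXiv preprint, February 2021.

[5] L. Escauriaza, G. Seregin and V. Šverák, *$L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness*, Russian Math. Surveys 58 (2003), 211–250.

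[6] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.

[7] I. Kukavica and M. Ziane, *Navier–Stokes equations with regularity in one direction*, J. Math. Phys. 48 (2007), 065203.

[8] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.

[9] L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.

[10] J. C. Robinson, J. L. Rodrigo and W. Sadowski, *The Three-Dimensional Navier–Stokes Equations: Classical Theory*, Cambridge University Press, 2016.

[11] M. Troisi, *Teoremi di inclusione per spazi di Sobolev non isotropi*, Ricerche Mat. 18 (1969), 3–24.

[12] W. Wang, D. Wu and Z. Zhang, *Scaling-invariant Serrin criterion via one velocity component for the Navier–Stokes equations*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 41 (2024), 159–185; arXiv:2005.11906.
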